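\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\mn}{\medskip\noindent}
\newcommand{\bn}{\bigskip\noindent}
\newcommand{\sn}{\smallskip\noindent}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ebox}{\hfill$\Box$}

\begin{document}

\begin{center}
{\bf\Large Sums of squares on a real surface\\[1mm]
without bounded polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bn
{\bf 1. Introduction and main result}

\sn
Two general theorems govern the moment problem on closed semi-algebraic sets.
Schm\"udgen's fibre theorem [S2], which extends his solution of the compact case
[S1], reduces the problem to the fibres of bounded polynomials. Scheiderer's theorem
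[Sc3] (see also [PS]) gives a negative answer in dimension at least two whenever
sums of squares representations obey degree bounds. Such bounds usually hold when all
bounded polynomials are constant, but Mondal and Netzer [MN] found sets on which
both methods break down.

The strongest affirmative answer is that every non-negative polynomial is a sum of
squares. This never happens in dimension three or more [Sc1], and the case of
irreducible curves is settled in [Sc1], [Sc2]. It does happen on compact nonsingular
surfaces and on certain non-compact ones [Sc4], on the cylinder [SW] and, with the
natural weights, on strips and half-strips [M], [NP]. All these results on surfaces
depend on non-constant bounded polynomials. We show that a surface can have this
strongest property although it carries no such polynomial at all.

For a finite sequence $f=(f_1,\dots,f_l)$ of real polynomials, let $K_f$ be the set
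where all $f_j$ are non-negative and let $T_f$ be the preorder they generate. As in
[S2], $f$ has property $(SMP)$ if each linear functional $L$ with $L(T_f)\ge0$ is
given by a positive measure on $K_f$. It has property $(SPS)$ if for each $p\ge0$ on
$K_f$ there is $q\in T_f$ with $p+\varepsilon q\in T_f$ for all $\varepsilon>0$. The
preorder is {\it saturated} if it contains every $p\ge0$ on $K_f$. Saturation implies
$(SPS)$, and $(SPS)$ is strictly stronger than $(SMP)$ by [Ne].

\mn
{\bf Theorem 1.} {\it There is a nonsingular, geometrically irreducible affine
surface $V$ over $\dR$, with $V(\dR)$ non-empty and non-compact, such that:\\
(i) Every $p\in\dR[V]$ which is bounded on $V(\dR)$ is constant.\\
(ii) Every $p\in\dR[V]$ which is non-negative on $V(\dR)$ is a sum of squares in
$\dR[V]$.}

\mn
Thus, if $f$ consists of generators of the ideal of $V$ and their negatives, then
$T_f$ is saturated, while the fibre theorem gives no information about $f$.

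The surface will be an open subset of a surface $U'$ which has compact real locus and
only constant regular functions, but which is a Stein manifold. Section 2 describes a
class of such surfaces and states a Positivstellensatz for them (Theorem 2). Section
3 contains the main step: positive functionals are automatically continuous for
locally uniform convergence. Theorem 2 is deduced in Section 4. In Section 5 we
construct a surface in this class with a very small Picard group and prove Theorem 1.
Section 6 returns to the moment problem.

The passage from positivity to continuity and then to a measure is modelled on [S1]
and [S2]. The geometry goes back to Serre's Stein surface without regular functions
([H], VI.3.2) and to Ueda [U]. The expansion in Lemma 4 is the familiar one into
Landau levels.

We regard a real variety as a complex variety with a conjugation, and we write
$f^*(x)=\overline{f(\bar x)}$ for functions and sections. An irreducible curve over
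$\dR$ is called {\it real} if it has infinitely many real points. The {\it class} of a
line bundle is its N\'eron--Severi class. Standard facts on abelian varieties and the
vanishing theorems of Fujita and Kawamata--Viehweg can be found in [BL] and [L].

\bn
{\bf 2. Surfaces in a vector extension of an abelian surface}

\sn
Let $\omega=e^{2\pi i/3}$, $\gamma(z_1,z_2)=(\omega z_1,\bar\omega z_2)$ and
$G=\{1,\gamma,\gamma^2\}$. Let $\Lambda\subset\dC^2$ be a lattice which is stable
under $\gamma$ and under conjugation, and put $A=\dC^2/\Lambda$. We assume:

\sn
$(A1)$: {\it The group of $G$-invariant classes on $A$ is generated by an ample class
$H$.}

\sn
Then {\it no non-zero $\lambda\in\Lambda$ lies on a coordinate axis}. Otherwise
$\dZ[\omega]\lambda$ would be a lattice in this axis, and we would get an elliptic
curve in $A$ with invariant class.

Let $Y=(\dC^2\times\dC)/\Lambda$, where $\lambda$ acts by
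$(z,t)\mapsto(z+\lambda,t+\bar\lambda_1)$. Conjugation acts on $Y$, and so does $G$ by
$\gamma(z,t)=(\gamma z,\bar\omega t)$. Adding $t=\infty$ we obtain a projective
$\mathbb{P}^1$-bundle $\bar Y=Y\cup D$ over $A$. The section $D$ has trivial normal
bundle, and $K_{\bar Y}=-2D$. The smooth function
$$\tau=t-\bar z_1:Y\to\dC$$
is proper, and $|\tau|^2$ has Levi form $|dt|^2+|dz_1|^2$.

Let $M$ be a line bundle on $A$ of class $aH$ with $a\ge1$. Its hermitian form is
$G$-invariant, hence diagonal. We write $\pi$ times this form as
$\langle z,z'\rangle=\kappa_1z_1\bar z_1'+\kappa_2z_2\bar z_2'$ and put
$\kappa=\kappa_1$. By the Appell--Humbert theorem, the holomorphic sections of $M$
over $Y$ are the entire functions satisfying
\begin{equation}\label{aut}
f(z+\lambda,t+\bar\lambda_1)=\chi(\lambda)\,
e^{\langle z,\lambda\rangle+\langle\lambda,\lambda\rangle/2}f(z,t),
\quad\lambda\in\Lambda,
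\end{equation}
where $\chi$ is the unitary semicharacter of $M$. They form a Fr\'echet space
$\cO(M)$, and $|f|_M=|f|e^{-\langle z,z\rangle/2}$ is a function on $Y$. The algebraic
sections are those which are polynomials in $t$. We denote this space by $P(M)$ and
its part of degree at most $n$ by $P_n(M)$. Thus $P_0(M)=H^0(A,M)$. For a fixed class,
$\chi$ ranges over a compact torus, and the spaces $P_n(M)$ form a continuous vector
bundle over it.

By (\ref{aut}), the operators
$$
R=t-\kappa^{-1}\partial_{z_1},\qquad
(E_sf)(z,t)=(e^{sR}f)(z,t)=e^{st}f(z_1-s/\kappa,z_2,t)\quad(s\in\dC)
$$
act on $\cO(M)$. Comparing leading coefficients gives
$P_n(M)=\bigoplus_{j\le n}R^jP_0(M)$. For $\theta\in P_0(M)$ a direct computation shows
\begin{equation}\label{coh}
|E_s\theta|_M(z,t)=e^{|s|^2/2\kappa+{\rm Re}(s\tau)}\,|\theta|_M(z_1-s/\kappa,z_2).
\end{equation}

Now fix a line bundle $\cH$ of class $H$ and a section
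$w=w_0(z)t^k+\dots\in P_k(\cH)$, $k\ge1$, with $w\circ\gamma=w=w^*$. Let $U\subset Y$ be
its zero scheme, $X$ the closure of $U$ in $\bar Y$, and $F=X\cap D$ the curve
$w_0=0$. We make two more assumptions.

\sn
$(A2)$: {\it $X$ and $F$ are nonsingular, $G$ acts freely on $X$, and
$F(\dR)=\emptyset$.}

\sn
$(A3)$: {\it For all line bundles $M,M'$ of class $H$:\\
(i) The map $\theta\otimes\theta'\mapsto(\theta\cdot(\theta'\circ g))_{g\in G}$ from
$H^0(A,M)\otimes H^0(A,M')$ to $\bigoplus_gH^0(A,M\otimes g^*M')$ is surjective modulo
multiples of $w_0$.\\
(ii) There are sections $\theta_j$ spanning $H^0(A,M)$ such that
$\sum_j\theta_j\cdot(\theta_j^*\circ g)$ is a multiple of $w_0$ for each $g\in G$.}

\sn
Condition (ii) says that the kernel in (i) contains a positive definite hermitian
tensor when $M'$ is the conjugate of $M$. It allows the leading terms in a sum of
squares to cancel. The kernels of a continuous family of surjective linear maps vary
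continuously, so $(A3)$ is an open condition. By compactness, the preimages in (i),
the quotients by $w_0$, and the tensors in (ii) together with their inverses can be
chosen with bounds independent of $M$ and $M'$.

{\it Both conditions then hold for every class $aH$, $a\ge2$,} again with uniform
bounds. Indeed, if $M=M_1\otimes M_2$ runs through all factorizations with two given
ample classes, the products $H^0(M_1)H^0(M_2)$ span $H^0(M)$ ([BL], Lemma 7.3.3). For
(ii), take $M_1$ of class $H$ and multiply its sections $\theta_j$ by sections of
$M_2$. For (i), factor $M'$ in the same way. Multiply the tensors for $M_1,M_1'$ whose
image has a single non-zero component by $H^0(M_2)\otimes H^0(M_2')$, and apply the
quoted lemma twice.

Put $X'=X/G$, $F'=F/G$ and $U'=U/G$. A $G$-orbit which is stable under conjugation
contains a real point, because it has odd length. Hence $F'(\dR)=\emptyset$, and
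$U'(\dR)=X'(\dR)$ is compact.

Suppose that $M$ has class $aH$, $a\in\dZ$, and is invariant under $\gamma$ and
conjugation. Choose a cube root of unity $\epsilon$ and let $G$ act on sections by
$\gamma f=\epsilon\cdot(f\circ\gamma)$. Then $M|_U$ descends to a real line bundle
$\cM$ on $U'$. We call $\cM$ a {\it theta bundle of degree} $a$.

\mn
{\bf Theorem 2.} {\it Assume $(A1)$--$(A3)$ and let $\cM$ be a theta bundle of positive
degree. Let $p$ be a real algebraic section of $\cM^2$ which is non-negative on
$U'(\dR)$ and has finitely many real zeros. Then $p$ is a sum of squares of real
algebraic sections of $\cM$.}

\mn
We keep the assumptions $(A1)$--$(A3)$ until the end of Section 4. In the next two
lemmas $M$ is any line bundle of class $aH$, $a\ge1$.

\mn
{\bf Lemma 3.} {\it (i) $Y$ contains no compact curve.\\
(ii) $H^1(Y,M)=0$, both algebraically and analytically.\\
(iii) Given $a$, a finite set $Z\subset Y$ and $N\ge1$, there is an $m$ such that
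$P_m(M)\to\bigoplus_{y\in Z}M_y/\mathfrak{m}_y^NM_y$ is surjective for all $M$ of class
$aH$.}

\mn
{\bf Proof.} (i): On a compact irreducible curve the harmonic function $\tau$ is
constant. So $dt=d\bar z_1$, and both forms vanish. The image of the curve in $A$ is
then an elliptic curve parallel to the $z_2$-axis, which is impossible.

(ii): The algebraic direct image of $M$ on $A$ has an increasing filtration with
quotients $M$, and $H^1(A,M)=0$. For the analytic assertion we use Nakano's theorem
[Nk]: $H^1(K\otimes M)=0$ for a positive line bundle $M$ on a manifold with a smooth
plurisubharmonic exhaustion. Here $K_Y$ is trivial, $|\tau|^2$ is such an exhaustion,
and the metric $|\cdot|_Me^{-|\tau|^2}$ is positive.

(iii): The class $M+nD$ is nef. By (i), each subvariety $W\not\subset D$ of $\bar Y$ of
dimension $d\ge1$ meets $D$, so $(M+nD)^d\cdot W\ge n$. By [EKL], Theorem 3.1, a nef
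and big class which has degree at least $(d\alpha)^d$ on all $d$-dimensional
subvarieties through a very general point, for all $d\ge1$, has Seshadri constant at
least $\alpha$ at a very general point. The translations of $Y$ extend to $\bar Y$ and
preserve numerical classes. So the Seshadri constant of $M+nD$ is the same at all
points of $Y$, and it tends to infinity with $n$. Choose $n$ such that it exceeds
$|Z|(N+2)$. Kawamata--Viehweg vanishing on the blow-up of $Z$ gives the assertion for
$K_{\bar Y}+M+nD$, that is, for $m=n-2$.\ebox

\mn
{\bf Lemma 4.} {\it $P(M)$ is dense in $\cO(M)$. A linear functional $L$ on $P(M)$
extends continuously to $\cO(M)$ if for each $\theta\in P_0(M)$ the series
$\sum_ns^nL(R^n\theta)/n!$ is entire and bounded by $Ce^{|s|^2/2\kappa+C|s|}$ for some
$C$.}

\mn
{\bf Proof.} Restriction to the torus $\tau=0$ turns $f\in\cO(M)$ into the smooth
section $f(z,\bar z_1)$ of $M$ on $A$. We use its $L^2$-product. Under this restriction
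$\partial_t$ becomes $\partial_{\bar z_1}$ and $R$ becomes $R_1$, where
$R_j=\bar z_j-\kappa_j^{-1}\partial_{z_j}$ is the formal adjoint of
$\kappa_j^{-1}\partial_{\bar z_j}$. Let $(\theta_i)$ be an orthonormal basis of
$P_0(M)$. Since $[\partial_t,R]=1$, the sections
$\varphi_{n,i}=(\kappa^n/n!)^{1/2}R^n\theta_i$ are orthonormal.

The elliptic operator $R_1\partial_{\bar z_1}+R_2\partial_{\bar z_2}$ is non-negative
with kernel $P_0(M)$, and each $\partial_{\bar z_j}$ lowers eigenvalues by one. By
induction its eigenspaces are spanned by sections $R_1^nR_2^{n'}\theta_i$. Those with
$n'>0$ are orthogonal to $\cO(M)$, since $\partial_{\bar z_2}f(z,\bar z_1)=0$. So if
$f\in\cO(M)$ is orthogonal to all $\varphi_{n,i}$, it vanishes on the torus. Then so do
all $\partial_t^jf$, and $f=0$.

For $j\le n$ we have
$(\partial_t^jf,\varphi_{n-j,i})=(\kappa^jn!/(n-j)!)^{1/2}(f,\varphi_{n,i})$. Take
$j=\lfloor\sqrt n\rfloor$, so that $j!\le n^{j/2}$ and $n!/(n-j)!\ge(n/2)^j$. Cauchy's
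estimate in $t$ gives, for every $\rho>0$,
\begin{equation}\label{decay}
|(f,\varphi_{n,i})|\le C\Big(\frac{\sqrt2}{\rho\sqrt\kappa}\Big)^{\lfloor\sqrt n\rfloor}
\sup_{|\tau|\le\rho}|f|_M.
\end{equation}
If $L$ is as in the lemma, Cauchy's estimate on $|s|=\sqrt{\kappa n}$ and Stirling's
formula give $|L(\varphi_{n,i})|\le C'e^{C'\sqrt n}$. By (\ref{coh}), the same argument
gives such a bound for $|\varphi_{n,i}|_M$ on each compact set. By (\ref{decay}), the
series $\sum(f,\varphi_{n,i})\varphi_{n,i}$ therefore converges in $\cO(M)$,
necessarily to $f$, and $f\mapsto\sum(f,\varphi_{n,i})L(\varphi_{n,i})$ is a continuous
extension of $L$.\ebox

\bn
{\bf 3. Continuity of positive functionals}

\sn
Let $M$, with its $G$-action, define a theta bundle of positive degree. Fix $N\ge1$ and
a finite set $Z\subset Y$ which is stable under $G$ and conjugation. We call a section
of $M$ {\it flat} if it vanishes to order at least $N$ at each point of $Z$. Fix
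$m\ge k$ as in Lemma 3(iii). For a linear functional $L$ on sections of $M^2$ we put
$$B_L(f,f')=\sum_{g\in G}L(f\cdot g(f'^*)).$$

We shall extend $L$ to sections with an exponential factor. For $s\in\dC$ let
$P^s_n(M)=E_sP_n(M)$, and likewise for the bundles $M^2$ and $M^2\cH^{-1}$. These are
the sections of the form
$$f=e_s\sum_{j\le n}f_j(z)t^j,\qquad e_s=\exp(st-\bar sz_1).$$
We have $e_se_{s'}=e_{s+s'}$, $e_s^*=e_{\bar s}$, $e_s\circ\gamma=e_{\bar\omega s}$ and
$|e_s|=e^{{\rm Re}(s\tau)}$. Division by $e_s$ identifies $P_n^s(M)$ with $P_n(M')$,
where $M'$ has the same class as $M$ and another unitary semicharacter. Under this
identification $R_s=R-\bar s/\kappa$ becomes $R$. This is why all estimates below are
uniform in $s\in\dC$.

Fix a ball $\Omega\subset\dC^2$ about $0$ which contains a fundamental domain. For any
function $f$ of the above form, whether or not it is a section, and $r\ge1$ put
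$$\|f\|_r=\sum_jr^j\sup_\Omega|f_j|.$$
These norms are submultiplicative and invariant under $G$ and $*$. In degree zero we
omit the index $r$.

Let $\theta\in P_0^s$ and $\|\theta\|\le1$. By (\ref{aut}) and Cauchy's estimate,
$\kappa^{-i}|\partial_{z_1}^i(\theta/e_s)|\le C\,i!\,2^{-i}$ on any fixed compact set.
The binomial expansion of $R^j$ now gives
\begin{equation}\label{lead}
\|R_s^j\theta-t^j\theta\|_r\le C\sum_{i\ge1}(j/2)^ir^{j-i}\le C(j/r)\,r^j
\qquad(j\le r).
\end{equation}
It also shows that $R^j(\theta/e_s)$ is $O(j!\,2^{-j})$ on compact sets, and hence so
are its jets at $Z$. For the bundle $M$, Lemma 3(iii) allows us to make $R_s^j\theta$
flat by subtracting an element of $P^s_m(M)$ of norm $O(j!\,2^{-j}r^m)$. For
$m<j\le r$ this is $O((j/r)r^j)$, because $j^m2^{-j}$ is bounded. So there are linear
maps $S_j$ from $P_0^s(M)$ to the flat sections in $P_j^s(M)$ with
\begin{equation}\label{flat}
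\|S_j\theta-t^j\theta\|_r\le C(j/r)\,r^j\|\theta\|\qquad(m<j\le r).
\end{equation}

Let $I(s)=\{s'+\omega^is'':s',s''\in\{s,\bar s\},\ i=0,1,2\}$. This set contains $2s$ and
lies in the closed disc of radius $2|s|$. Let $b_j(\sigma)$ denote the norm of the
functional $\vartheta\mapsto L(R_\sigma^j\vartheta)$ on $P_0^\sigma(M^2)$.

\mn
{\bf Lemma 5.} {\it There is a constant $c$ with the following property. Let $s\in\dC$,
$n>m$, and let $L$ be a linear functional on $\bigoplus_{\sigma\in I(s)}P^\sigma_{2n}(M^2)$
which vanishes on multiples of $w$. Suppose that $B_L$ is positive semidefinite on the
flat sections in $P_n^s(M)+P_n^{\bar s}(M)$. Then for $\sigma\in I(s)$ and $j\le2n$,}
$$b_j(\sigma)\le(cn)^j\max\{b_i(\sigma'):i\le2m+1,\ \sigma'\in I(s)\}.$$

\sn
{\bf Proof.} Put $r=cn$ with $c$ large. The constants implied by $O(\cdot)$ will not
depend on $s,n,c$ or $L$. Write $\ell_j(\vartheta)=r^{-j}L(R_\sigma^j\vartheta)$ for
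$\vartheta\in P_0^\sigma(M^2)$. Let $\beta$ be the largest of the norms
$r^{-j}b_j(\sigma)$ of these functionals, for $j\le2n$ and $\sigma\in I(s)$. By
(\ref{lead}),
$\|\sum_jR_\sigma^j\vartheta_j\|_r\ge\frac12\sum_jr^j\|\vartheta_j\|$. Hence
\begin{equation}\label{bound}
|L(f)|\le2\beta\|f\|_r,\qquad f\in P^\sigma_{2n}(M^2).
\end{equation}

Let $k\le j\le2n$ and let $\eta\in P_0^\sigma(M^2\cH^{-1})$ have norm at most one. Both
$wR_\sigma^{j-k}\eta$ and $R_\sigma^j(w_0\eta)$ differ from $t^jw_0\eta$ by $O(r^j/c)$
in norm. As $L$ annihilates the former, (\ref{bound}) gives
\begin{equation}\label{ideal}
\ell_j(w_0\eta)=O(\beta/c).
\end{equation}
Next let $m<i,j\le n$, and let $\theta,\theta'$ be elements of norm at most one in
$P_0^s(M)\cup P_0^{\bar s}(M)$. Write $t\circ g=\zeta_gt$. From (\ref{lead}),
(\ref{flat}) and (\ref{bound}) we obtain
\begin{equation}\label{symb}
r^{-i-j}B_L(S_i\theta,S_j\theta')
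=\sum_g\zeta_g^j\,\ell_{i+j}(\theta\cdot g(\theta'^*))+O(\beta/c).
\end{equation}

Take $i=j$ and sum (\ref{symb}) over the sections $\theta=\theta'$ provided by
$(A3)$(ii). By (\ref{ideal}) the sum is $O(\beta/c)$. Since $B_L$ is positive
semidefinite and the tensor in $(A3)$(ii) is uniformly positive definite,
$r^{-2j}B_L(S_j\theta,S_j\theta)=O(\beta/c)$ for every $\theta$ of norm at most one.
By the Cauchy--Schwarz inequality, the left side of (\ref{symb}) is always
$O(\beta/c)$.

By $(A3)$(i), bounded linear combinations of the triples
$(\theta\cdot g(\theta'^*))_g$ give, modulo bounded multiples of $w_0$, any unit vector
in one component and zero in the other two. So (\ref{ideal}) and (\ref{symb}) show that
$r^{-j}b_j(\sigma)=O(\beta/c)$ for $2m+2\le j\le2n$ and $\sigma\in I(s)$. For large $c$
this is at most $\beta/2$. Then the maximum $\beta$ is attained for some $j\le2m+1$,
and the assertion follows.\ebox

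\mn
{\bf Proposition 6.} {\it Let $L$ be a linear functional on $P(M^2)$ which vanishes on
multiples of $w$. If $B_L$ is positive semidefinite on the flat sections in $P(M)$,
then $L$ is induced by a continuous functional on the holomorphic sections of $M^2$
over $U$.}

\mn
{\bf Proof.} Let $\rho$ be the smallest radius of convergence of the series
$$\Phi_\vartheta(\sigma)=\sum_j\sigma^jL(R^j\vartheta)/j!,\qquad\vartheta\in P_0(M^2).$$
Lemma 5 with $s=0$ and $n=j>m$ gives $\rho\ge1/(ec)$. For $|\sigma|<\rho$ and
$f\in P(M^2)$ define $L(E_\sigma f)=\sum_j\sigma^jL(R^jf)/j!$. This is a linear
combination of derivatives of the $\Phi_\vartheta$.

We check that this extension satisfies the assumptions of Lemma 5 when $2|s|<\rho$.
Consider a family $E_{\sigma(u)}f(u)$, where $\sigma(u)$ is linear in the parameters $u$
and $f(u)$ is holomorphic with values in some $P_n(M^2)$. By definition, $L$ is
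holomorphic on this family for $|\sigma(u)|<\rho$ and commutes with differentiation in
$u$. The family $w\,E_uh$, $h\in P(M^2\cH^{-1})$, is of this form, and $L$ annihilates
its Taylor coefficients at $0$. So the extension vanishes on multiples of $w$. The
families $E_uf\cdot g(E_{u'}f'^*)$ with $f,f'\in P(M)$ are also of this form. Therefore
$$
B_L(E_sf,E_{s'}f')=\sum_{i,j}\frac{s^i\,\overline{s'}^{\,j}}{i!\,j!}B_L(R^if,R^jf'),
\qquad|s|,|s'|<\rho/2,
$$
with absolute convergence. Let $h=E_sf+E_{\bar s}f'$ be flat, and let $h_l\in P(M)$ be
obtained by truncating the two exponential series. Then $B_L(h_l,h_l)\to B_L(h,h)$,
and the pairings of $h_l$ with a fixed element of $P(M)$ converge as well. The jets of
$h_l$ at $Z$ tend to zero, so there are $h_l'\to0$ in $P_m(M)$ such that $h_l-h_l'$ is
flat. Hence $B_L(h,h)=\lim B_L(h_l-h_l',h_l-h_l')\ge0$.

From now on $\kappa$ refers to $M^2$. For $|\sigma|<\rho$ the Taylor series of
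$\Phi_\vartheta(\sigma+u)$ in $u$ is
$$e^{u\bar\sigma/\kappa}\sum_ju^jL(R_\sigma^jE_\sigma\vartheta)/j!.$$
By Lemma 5 with $s=\sigma/2$, it converges for $|u|<1/(ec)$. This radius does not depend
on $\sigma$, so $\rho=\infty$.

Put $y_j(\sigma)=e^{-|\sigma|^2/2\kappa}L(R_\sigma^jE_\sigma\,\cdot\,)$, a functional on
$P_0(M^2)$. By (\ref{coh}), its norm is comparable to $b_j(\sigma)$, uniformly in
$\sigma$. On a ray $\sigma=x\zeta$ with $|\zeta|=1$ we have
$$dy_j/dx=\zeta y_{j+1}-j\bar\zeta\kappa^{-1}y_{j-1}.$$
Let $y(x)=\max\{\|y_j(\sigma)\|:j\le2m+1,\ |\sigma|\le x\}$. Lemma 5 with $n=m+1$ gives
$\|y_{2m+2}(\sigma)\|\le Cy(|\sigma|)$. Thus $y(x)\le y(0)+C\int_0^xy$, and Gronwall's
inequality yields $y(x)\le y(0)e^{Cx}$. In particular,
$|\Phi_\vartheta(\sigma)|\le Ce^{|\sigma|^2/2\kappa+C|\sigma|}$.

By Lemma 4, $L$ extends continuously to $\cO(M^2)$, and the extension vanishes on
$w\,\cO(M^2\cH^{-1})$. By Lemma 3(ii) and the open mapping theorem, the quotient of
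these two spaces is the Fr\'echet space of holomorphic sections of $M^2$ over
$U$.\ebox

\bn
{\bf 4. From continuous functionals to sums of squares}

\mn
{\bf Lemma 7.} {\it $U'$ is a Stein manifold. The algebraic sections of a theta bundle
$\cM$ of positive degree are dense in its holomorphic sections.}

\mn
{\bf Proof.} The form $dz_1$ has finitely many zeros on the ample curve $F$. Choose a
smooth function $\psi$ on $A$ which is strictly plurisubharmonic near these points. For
small $\varepsilon>0$ the Levi form of $|\tau|^2+\varepsilon\psi$, which does not depend
on $t$, is positive definite on all planes $T_zF\oplus\dC\partial_t$, $z\in F$. The
tangent planes of $U$ approach this compact family as $\tau\to\infty$. So $U$ has an
exhaustion which is strictly plurisubharmonic outside a compact set. Since $U$ contains
no compact curve, it is Stein by the theorem of Grauert and Narasimhan [Na]. Hence so
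is $U'$.

By averaging over $G$, it suffices to prove density for $M$ on $U$. If the degree is at
least two, Lemma 3(ii) for $M\cH^{-1}$ shows that each holomorphic section extends to
$Y$, and Lemma 4 applies. Suppose that the degree is one. Then $M\cH^{-1}$ is a
$G$-invariant point of ${\rm Pic}^0(A)$, so its cube is trivial.

Let $f$ be a holomorphic section over $U$. Patching local holomorphic extensions gives
a smooth extension $\tilde f$ to $Y$ with $\bar\partial\tilde f=w\beta$, where $\beta$ is
a $\bar\partial$-closed $(0,1)$-form with values in $M\cH^{-1}$. In the coordinates
$(z,\tau)$ we expand $\beta$ into a Fourier series
$$\beta=\sum_\nu e^{\nu\cdot\bar z-\bar\nu\cdot z}\beta_\nu(\tau).$$
This series converges in $C^\infty$, and its terms are $\bar\partial$-closed. The
frequencies have the form $\nu=(\kappa_1\lambda_1,\kappa_2\lambda_2)$ with
$\lambda\in\dQ\Lambda$, so $\nu_2\ne0$ unless $\nu=0$. A term with $\nu_2\ne0$ is
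$\bar\partial$ of its $d\bar z_2$-coefficient divided by $\nu_2$.

The term $\beta_0=c_1d\bar z_1+c_2d\bar z_2+c_3d\bar t$ occurs only if $M=\cH$. For a
function $h(\tau)$ we have
$\bar\partial h=-h_\tau d\bar z_1+h_{\bar\tau}d\bar t$. Hence $\bar\partial\beta_0=0$
means that $c_2$ is constant and that $-c_1d\tau+c_3d\bar\tau$ is a closed form on
$\dC$. So $\beta_0-c_2d\bar z_2$ is $\bar\partial$-exact. The smooth section
$f_0=\partial_{z_2}w-\kappa_2\bar z_2w$ of $\cH$ satisfies
$\bar\partial f_0=-\kappa_2w\,d\bar z_2$. Its restriction to $U$ is algebraic, being the
derivative of $w$ along an algebraic vector field. After subtracting a multiple of
$f_0$ we may therefore assume that $c_2=0$.

Now $\beta=\lim\bar\partial h_l$ for smooth sections $h_l$, so that
$\bar\partial(\tilde f-wh_l)\to0$. By Lemma 3(ii) and the open mapping theorem there are
smooth sections $u_l\to0$ such that $\tilde f-wh_l-u_l\in\cO(M)$. The restrictions of
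these holomorphic sections to $U$ tend to $f$, and Lemma 4 completes the proof.\ebox

\mn
{\bf Proof of Theorem 2:} Let $x$ be a real zero of $p$. Choose real local coordinates
$u=(u_1,u_2)$ at $x$ and a real trivialization of $\cM$. By the \L ojasiewicz inequality,
$p-\sum_{|\alpha|=N}u^{2\alpha}$ is non-negative near $x$ for large $N$. Every
non-negative analytic germ in two variables is a sum of two squares [BR]. So $p$ is,
near $x$, the sum of the squares of real generators of an ideal
$\fa_x\supset\mathfrak{m}_x^N$. We use the same $N$ for all real zeros. Let $\fa$ be the
ideal sheaf which has these stalks and is trivial elsewhere. We apply Section 3 with
$Z\subset U$ the preimage of the set of real zeros.

Let $Q$ be the space of real algebraic sections of $\fa^2\cM^2$, and let
$\Sigma\subset Q$ be the cone of sums of squares of real algebraic sections of
$\fa\cM$. By Lemma 3(ii), every algebraic section of $\cM^2$ comes from an invariant
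element of $P(M^2)$. Let $Q_n$ be the part of $Q$ coming from $P_n(M^2)$.

A functional $\ell$ on $Q$ with $\ell(\Sigma)\ge0$ gives a functional $L$ on $P(M^2)$ as
follows. Extend $\ell$ to all real algebraic sections of $\cM^2$, complexify, and
compose with averaging over $G$ and restriction to $U$. If $f\in P(M)$ is flat, then
$\hat f=\sum_ggf$ defines a section of $\fa\cM$, and
$3B_L(f,f)=\ell(\hat f\hat f^*)\ge0$. So Section 3 applies to $L$.

\sn
{\it Step 1: $Q=\Sigma+Q_{2m+1}$.} Let $n>m$, and let $\ell$ be a functional on $Q_{2n}$
which is non-negative on $\Sigma\cap Q_{2n}$ and zero on $Q_{2m+1}$. The same
construction gives a functional $L$ on $P_{2n}(M^2)$, which we can choose to vanish on
$P_{2m+1}(M^2)$. By Lemma 5 with $s=0$ we get $L=0$. Thus the convex cone
$(\Sigma\cap Q_{2n})+Q_{2m+1}$ has trivial dual, so it is the whole finite-dimensional
space $Q_{2n}$.

\sn
{\it Step 2: For each $q\in Q$ there is $\varepsilon>0$ such that
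$\ell(p\pm\varepsilon q)\ge0$ for all functionals $\ell$ on $Q$ with
$\ell(\Sigma)\ge0$.} The holomorphic sections of $\fa\cM$ form a closed subspace of
finite codimension in those of $\cM$. By Lemma 7 its algebraic elements are dense in
it. Hence they generate $\fa\cM$, and finitely many real ones $a_1,\dots,a_d$ suffice.
Write $\mathbf a$ for the column of these sections. By Cartan's Theorem B, each element
of $Q$ has the form $\mathbf a^T\Gamma\mathbf a$ with a real symmetric matrix $\Gamma$ of
holomorphic functions on $U'$. Let $\Gamma_q$ be such a matrix for $q$.

Near any $x\in U'(\dR)$ we have $p=\mathbf b^T\mathbf b$, where $\mathbf b$ is a column of
real generators of $\fa\cM$. Write $\mathbf b=C_1\mathbf a$ and $\mathbf a=C_2\mathbf b$
near $x$. For small $\delta>0$ the matrix $\delta I+C_1^T(I-\delta C_2^TC_2)C_1$
represents $p$ near $x$ and is positive definite at $x$. By Cartan's Theorem A for the
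sheaf of relations, there is a global real matrix $\Gamma^x$ representing $p$ with the
same value at $x$. Since $U'(\dR)$ is compact, we can choose $\varepsilon>0$ such that
it is covered by finitely many open sets, on each of which both matrices
$\Gamma^x\pm\varepsilon\Gamma_q$ are positive definite for some $x$.

Now let $\ell(\Sigma)\ge0$. By Proposition 6, $\ell$ extends to a continuous functional
$L$ on the holomorphic sections of $\cM^2$. By density, $L(ff^*)\ge0$ for all
holomorphic sections $f$ of $\fa\cM$. For such $f$ the functional $h\mapsto L(hff^*)$ on
holomorphic functions is positive. It is also continuous for the supremum norm on some
holomorphically convex compact set which is stable under conjugation. The hermitian
characters of the resulting Banach $*$-algebra are evaluations at real points. So the
functional is given by a positive measure on $U'(\dR)$ by the Bochner--Raikov theorem.
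Measures on $U'(\dR)$ are determined by the integrals of holomorphic functions, by the
Stone--Weierstrass theorem.

Polarization now gives a positive semidefinite matrix $\mu$ of measures with
$L(ha_ia_j)=\int h\,d\mu_{ij}$. For each $x$ the measure
${\rm tr}((\Gamma^x\pm\varepsilon\Gamma_q)\mu)$ represents
$h\mapsto L(h(p\pm\varepsilon q))$, so it does not depend on $x$. It is positive on each
set of our covering. Hence its total mass $\ell(p\pm\varepsilon q)$ is non-negative.

\sn
{\it Step 3.} Choose $n\ge2m+1$ with $p\in Q_n$. By Step 1 and the extension theorem of
M.~Riesz, each functional on $Q_n$ which is non-negative on $\Sigma\cap Q_n$ extends to
a functional on $Q$ which is non-negative on $\Sigma$. By Step 2, $p$ is therefore an
interior point of the closure of $\Sigma\cap Q_n$ in $Q_n$. A convex set in a
finite-dimensional space contains the interior of its closure, so $p\in\Sigma$.\ebox

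\bn
{\bf 5. Construction of the surface}

\sn
Condition $(A3)$ needs a very positive class $H$, whereas $(A1)$ needs a primitive one.
We first reconcile these requirements on a special abelian surface and then deform it.

\mn
{\bf Lemma 8.} {\it There are a lattice $\Lambda$ stable under $\gamma$ and conjugation,
an ample line bundle $\cH$ on $A$ with primitive class $H$, and a section
$w_0=w_0\circ\gamma=w_0^*$ of $\cH$ such that:\\
(a) $w_0$ vanishes at no real point and at no fixed point of $G$.\\
(b) $H^1(A,\cH\otimes I_S)=0$ for all subschemes $S$ of length at most $60$.\\
(c) Condition $(A3)$ holds.}

\mn
{\bf Proof.} Let $E=\dC/\dZ[i]$, realized as the real plane cubic $y^2=x^3-x$. Put
$$A=\{(x_1,x_2,x_3)\in E^3:x_1+x_2+x_3=0\}.$$
Let $G$ permute the coordinates cyclically, and define the conjugation by
$(x_1,x_2,x_3)\mapsto(\bar x_2,\bar x_1,\bar x_3)$. In the coordinates
$z_1=\omega x_1+\bar\omega x_2+x_3$ and $z_2=\bar\omega x_1+\omega x_2+x_3$ on the
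universal cover, these actions have the required form.

Assigning to a triple the line which cuts it out on $E$ defines a finite map of degree
six from $A$ to the dual plane. Fix a general real point inside the oval of $E(\dR)$.
Let $F_0$ be the reduced curve of triples whose line passes through this point, and let
$u$ be its equation. A real line through the point meets $E$ in three distinct real
points, so $F_0(\dR)=\emptyset$. The fixed points of $G$ correspond to the nine
inflectional tangents, so they do not lie on $F_0$. The class $H_0$ of $F_0$ is ample,
and it is primitive because $H_0^2=6$.

The invariant classes are diagonal hermitian forms, so they are real and form a lattice
of rank at most two. The endomorphism $1+i(\gamma-\gamma^2)$ has eigenvalues
$1\mp\sqrt3$, and it pulls $H_0$ back to an independent invariant class. So this lattice
has a basis $H_0,H_1$, and we may take $H_1$ ample. Choose a real very ample line bundle
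on $A/G$ whose pull-back $N_0$ has class $lH_1$ for some $l\ge1$.

The curve $F_0/G$ has no real point. Apply the real Nullstellensatz to it in each
coordinate chart, homogenize, and add the resulting identities. This gives real
invariant sections $\xi_j$ of a fixed power $N_0^e$ which have no common zero and
satisfy $u\mid\sum\xi_j^2$.

Let $N=N_0^{2n}$ with $n$ large. Let $v$ be a general complex invariant section of $N$
close to a sum of squares without real zeros. Then $v$ vanishes at no real point and at
no fixed point, and $S_0=\{v=v^*=0\}$ is finite and reduced. We put
$$w_0=uvv^*,\qquad H=H_0+4nlH_1.$$
The class $H$ is primitive. The divisor of $w_0$ is stable under $G$ and conjugation, so
its theta function, normalized by $w_0(0)=1$, is invariant and real. Condition (a) is
clear. Condition (b) holds because $\cH$ is the product of $N_0^{60}$ and a globally
generated bundle.

Let $J$ be the square of the ideal sheaf of the fixed points. The graphs of the three
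elements of $G$ in $A\times A$ meet transversally over the fixed points. So the product
of the ideals of two graphs restricts to $J$ on the third. By Fujita's vanishing theorem,
the following holds for large $n$ and all $M,M'$ whose classes are $H$ or $H-[N]$:

\sn
($\alpha$) The image of the map in $(A3)$(i) contains
$\bigoplus_gH^0(J\otimes M\otimes g^*M')$.\\
($\beta$) $H^0(M)\to M/JM$ is surjective.\\
($\gamma$) $H^0(M)=\sum_j\xi_jH^0(M\otimes N_0^{-e})$.

\sn
As $w_0$ is a unit at the fixed points, ($\alpha$) and ($\beta$) imply $(A3)$(i).

Suppose that $(A3)$(ii) fails for $M$. By separation there is a non-zero positive
semidefinite form on $H^0(M)$ of the shape
$$B(\theta,\theta')=\sum_g\ell_g(\theta\cdot(\theta'^*\circ g)).$$
Here $\ell_g$ is a functional on the sections of a bundle $M_g$ of class $2H$, and it
vanishes on multiples of $w_0$. For each section $\eta$ of $MN^{-1}N_0^{-e}$ we have
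$\sum_jB(\xi_jv\eta,\xi_jv\eta)=0$, since $w_0\mid vv^*\sum\xi_j^2$. By ($\gamma$), the
space $vH^0(MN^{-1})$ lies in the radical of $B$. By ($\alpha$), each $\ell_g$ vanishes
on $vH^0(JM_gN^{-1})$. By ($\beta$),
$$H^0(M_gN^{-1})=H^0(JM_gN^{-1})+uv^*H^0(M_g\cH^{-1}).$$
Therefore $\ell_g$ vanishes on all multiples of $v$, and likewise on all multiples of
$v^*$.

Consider the Koszul sequence $0\to N^{-2}\to N^{-1}\oplus N^{-1}\to I_{S_0}\to0$. Since
$M_gN^{-2}$ is ample, it shows that $\ell_g$ annihilates every section vanishing on
$S_0$. Since $MN^{-1}$ and $MN^{-2}$ are ample, it also shows that
$H^0(M)\to M|_{S_0}$ is onto. So $H^0(M)$ is spanned by sections $\theta$ which vanish at
all points of $S_0$ but one. As $S_0$ has no real point, none of its $G$-orbits is
stable under conjugation. Hence $\theta\cdot(\theta^*\circ g)$ vanishes on $S_0$ for
these $\theta$, and $B(\theta,\theta)=0$. This forces $B=0$, a contradiction.\ebox

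\mn
We shall use the following form of the Noether--Lefschetz theorem, due to Ravindra and
Srinivas [RS].

\mn
{\bf Lemma 9.} {\it Let $W$ be a normal complex projective threefold with a very ample
line bundle $\cO(1)$ such that the sheaf $K_W(1)$ is globally generated. Then
restriction to a very general member of $|\cO(1)|$ is an isomorphism of divisor class
groups.}

\mn
{\bf Proposition 10.} {\it There are $\Lambda$ and $w$ satisfying $(A1)$--$(A3)$ such that
$X'$ is irreducible, $X'(\dR)\ne\emptyset$, and restriction identifies the group of
$G$-linearized line bundles on $\bar Y$ with the complex Picard group of $X'$.}

\mn
{\bf Proof.} Start with Lemma 8 and rescale the coordinates so that $H$ is the standard
hermitian form. For $x\in\dR$ consider the $\dR$-linear map
$$\phi_x(z)=(z_1\cosh x+\bar z_2\sinh x,\ z_2\cosh x+\bar z_1\sinh x).$$
It commutes with $\gamma$ and with conjugation, and it preserves ${\rm Im}\,H$. So $H$
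and the transported semicharacter define a primitive ample line bundle on
$\dC^2/\phi_x\Lambda$. Theta functions depend continuously on the lattice. Thus $w_0$
deforms, and after averaging it stays real and invariant. Conditions (a), (b) and (c)
are open, so they persist for small $x$.

Pulled back by $\phi_x$, the imaginary parts of the diagonal hermitian forms make up a
plane $\Pi_x$ of alternating forms on $\Lambda\otimes\dR$. In the coordinates
$(z_1,\bar z_2)$ this plane is spanned by the imaginary parts of the hermitian forms
$$
\begin{pmatrix}1&0\\0&-1\end{pmatrix}\quad\mbox{and}\quad
\begin{pmatrix}\cosh2x&\sinh2x\\ \sinh2x&\cosh2x\end{pmatrix}.
$$
Distinct planes $\Pi_x$ meet only in $\dR\,{\rm Im}\,H$. There are only countably many
integral forms, so $(A1)$ holds for all but countably many $x$. We fix such a small $x$
and replace $\Lambda$ by $\phi_x\Lambda$.

Let $k=27$. Since $3\mid k$, the sections $w_0$ and $R^kw_0$ of $\cH(kD)$ are invariant.
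The fixed points of $G$ on $\bar Y$ are isolated, and at each of them one of these two
sections is non-zero. So $\cH(kD)$ descends to a line bundle $\cO(1)$ on $W=\bar Y/G$.

The direct image of $\cH(jD)$ on $A$ has a filtration with quotients $\cH$. By (b), each
section of $\cH(jD)$ over the preimage of a subscheme of length at most $60$ extends to
$\bar Y$. Interpolating in the fibres, we see that for $j\ge23$ the sections of
$\cH(jD)$ realize arbitrary $3$-jets at any six points of $\bar Y$. This applies to
$\cH(kD)$ and to $K_{\bar Y}\otimes\cH(kD)\cong\cH(25D)$. By averaging, invariant sections
realize all invariant $3$-jets along any two orbits. At a fixed point, the invariants of
$G$ and the modules of semi-invariants are generated in degree at most three. Hence
$\cO(1)$ is very ample and $K_W(1)$ is globally generated.

The real invariant sections of $\cH(kD)$ are a real form of the space of invariant
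sections. So we can choose a very general one, $w$, close to $R^kw_0$. Its leading
coefficient still satisfies (a) and (c). Bertini's theorem gives the rest of $(A2)$ and
the irreducibility of $X'$. The real polynomial $w(0,t)$ has odd degree, so
$X(\dR)\ne\emptyset$. Finally, ${\rm Cl}(W)$ is the group of $G$-linearized line bundles
on $\bar Y$, because the fixed points are isolated. Now apply Lemma 9.\ebox

\mn
{\bf Proof of Theorem 1:} Take $X'$ as in Proposition 10. Let $C$ be a nonsingular
irreducible real hyperplane section of $X'$, and put
$$V=X'\setminus(C\cup F')=U'\setminus C.$$
This is the complement of a Cartier divisor in the affine surface $X'\setminus C$, so it
is affine. The set $V(\dR)=X'(\dR)\setminus C(\dR)$ is non-empty and not compact. Note that
$F'$ is irreducible with $F'^2=0$, and that every other curve on $X'$ meets $F'$ by Lemma
3(i).

(i): A non-zero $p\in\dR[V]$ which is bounded on $V(\dR)$ has no pole along the real curve
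$C$. So ${\rm div}\,p=\Delta+jF'$ on $X'$, where $\Delta\ge0$ does not contain $F'$. Then
$\Delta\cdot F'=0$, hence $\Delta=0$, and $p$ is constant.

(ii): We first show that each real line bundle on $U'$ is a theta bundle. Extend it to
$X'$. By Proposition 10 its complexification comes from a unique $G$-linearized bundle
$M(jD)$, where $M$ is a line bundle on $A$. By uniqueness $M$ is invariant under
conjugation, and its class is a multiple of $H$ by $(A1)$. Any two real structures on a
line bundle over the projective surface $X'$ are isomorphic. This proves the claim.

Let $p\in\dR[V]$ be non-zero and non-negative on $V(\dR)$. Along a real curve $p$ has
even order. So on $U'$ we have ${\rm div}\,p=2\Delta+\Delta'$, where $\Delta$ consists of
real curves and $\Delta'\ge0$ has no real component. Put $\cM=\cO_{U'}(-\Delta)$. Its
algebraic sections lie in $\dR[V]$, because $\Delta\ge0$ on $V$. As a section of $\cM^2$,
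$p$ is non-negative and has zero divisor $\Delta'$. In particular it has finitely many
real zeros.

If $\Delta'\ne0$, its closure has positive intersection number with $F'$. Since $F'^2=0$,
the theta bundle $\cM$ has positive degree, and Theorem 2 shows that $p$ is a sum of
squares in $\dR[V]$.

If $\Delta'=0$, then $\cM^2$ is trivial on $U'$. By Proposition 10, the $G$-linearized
bundle $M^2(jD)$ is trivial for some $j$, necessarily $j=0$. But the $G$-linearized
bundles of class zero on $A$ form a $3$-group. Hence $\cM$ is trivial, so
$\Delta={\rm div}\,q$ on $U'$ with $q\in\dR[V]$. The function $p/q^2$ is regular on $U'$
and therefore bounded on $V(\dR)$. By (i) it is a positive constant, so $p$ is a
square.\ebox

\bn
{\bf 6. Applications}

\sn
Let $V$ be the surface just constructed, embedded in an affine space with
$V(\dR)\subset\dR^d$. With regard to the moment problem it behaves like a compact set.

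\mn
{\bf Corollary 11.} {\it Every linear functional $L$ on $\dR[V]$ which is non-negative on
squares is represented by exactly one positive Borel measure on $V(\dR)$.}

\mn
{\bf Proof.} A representing measure $\mu$ exists by Theorem 1(ii) and Haviland's theorem
([S2], Lemma 7). Let $h$ be a real holomorphic function on $U'$. We regard it as a section
of $\cO(C)$, which is a theta bundle of positive degree. Let $q_1,\dots,q_l\in\dR[V]$
generate $\cO(C)$. By Lemma 7 and the compactness of $U'(\dR)$, there are $p_n\in\dR[V]$
with $|p_n-h|\le\frac1n(1+\sum q_i^2)$ on $V(\dR)$. Hence $\int h\,d\mu=\lim L(p_n)$. These
integrals determine $\mu$ by the Stone--Weierstrass theorem on $U'(\dR)$.\ebox

\mn
Consequently $V$ can take the place of the compact base in the fibre theorem.

\mn
{\bf Corollary 12.} {\it Let $f$ be a finite sequence of polynomials, and let
$h=(h_1,\dots,h_d)$ be a polynomial map with $h(K_f)\subset V(\dR)$. If the sequence
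$f(\lambda)=(f,\pm(h_1-\lambda_1),\dots,\pm(h_d-\lambda_d))$ has property $(SMP)$ for all
$\lambda\in V(\dR)$, then so does $f$.}

\mn
{\bf Proof.} We follow the last part of the proof in [S2]. Let $L(T_f)\ge0$. By [S2],
Corollary 4, $L$ annihilates the polynomials vanishing on $K_f$. So for $q\in T_f$ the
functional $p\mapsto L(p(h)q)$ is defined on $\dR[V]$, and it has a unique representing
measure $\nu_q$. By uniqueness, $q\mapsto\nu_q$ extends linearly to all polynomials, and
$\nu_{p(h)q}=p\,\nu_q$. Since $\nu_{(q+c)^2}\ge0$ for all real $c$, the measure $\nu_q$ has a
density $\lambda\mapsto L_\lambda(q)$ with respect to $\nu_1$.

Choose these densities for the monomials and extend linearly. Testing on countably many
polynomials shows that $L_\lambda(T_{f(\lambda)})\ge0$ for almost all $\lambda$. If $q\ge0$
on $K_f$, then $L_\lambda(q)\ge0$ for these $\lambda$, and so
$L(q)=\int L_\lambda(q)\,d\nu_1(\lambda)\ge0$. Haviland's theorem gives the assertion.\ebox

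\mn
{\bf Examples.} 1.) Taking for $h$ the identity, we see that every sequence $f$ with
$K_f\subset V(\dR)$ has property $(SMP)$.\\
2.) By induction and Hamburger's theorem, on $V^n$ and on $V^n\times\mathbb{A}^1$ every
functional which is non-negative on squares is given by a positive measure. These
nonsingular irreducible varieties occur in every dimension at least two, and all bounded
polynomials on them are constant. By [Sc1], Theorem 1(ii) itself cannot hold beyond
dimension two.

\mn
{\it Remarks.} The group $G$ is there to remove torsion of order two from the Picard group.
A non-trivial line bundle on $U'$ with a non-negative trivialization of its square would
give a non-negative polynomial which is not a sum of squares. The construction involves two
very general choices, so it does not yield explicit equations for $V$. Nor does it classify
the surfaces with the properties in Theorem 1. In particular we leave open the following
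question: Is there a {\it rational} surface with these properties?

\bn
{\bf References}

{\small
\begin{list}{}{\leftmargin=1.5cm\labelwidth=1.3cm\itemsep=0pt\parsep=1pt}
\item[{[BL]}] C. Birkenhake, H. Lange, Complex Abelian Varieties, 2nd ed., Springer, 2004.
\item[{[BR]}] J. Bochnak, J.-J. Risler, Le th\'eor\`eme des z\'eros pour les vari\'et\'es
analytiques r\'eelles de dimension 2, Ann. Sci. \'Ecole Norm. Sup. 8 (1975).
\item[{[EKL]}] L. Ein, O. K\"uchle, R. Lazarsfeld, Local positivity of ample line bundles,
J. Differential Geom. 42 (1995).
\item[{[H]}] R. Hartshorne, Ample Subvarieties of Algebraic Varieties, Lecture Notes in Math.
156, Springer, 1970.
\item[{[L]}] R. Lazarsfeld, Positivity in Algebraic Geometry I, Springer, 2004.
\item[{[M]}] M. Marshall, Polynomials non-negative on a strip, Proc. Amer. Math. Soc. 138
(2010).
\item[{[MN]}] P. Mondal, T. Netzer, How fast do polynomials grow on semialgebraic sets?,
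arXiv:1305.1215.
\item[{[Na]}] R. Narasimhan, The Levi problem for complex spaces II, Math. Ann. 146 (1962).
\item[{[Ne]}] T. Netzer, Positive polynomials and sequential closures of quadratic modules,
arXiv:0807.3257.
\item[{[Nk]}] S. Nakano, Vanishing theorems for weakly 1-complete manifolds II, Publ. RIMS 10
(1974).
\item[{[NP]}] H. Nguyen, V. Powers, Polynomials non-negative on strips and half-strips,
arXiv:1009.3588.
\item[{[PS]}] V. Powers, C. Scheiderer, The moment problem for non-compact semialgebraic sets,
Adv. Geom. 1 (2001).
\item[{[RS]}] G. V. Ravindra, V. Srinivas, The Noether--Lefschetz theorem for the divisor class
group, J. Algebra 322 (2009).
\item[{[Sc1]}] C. Scheiderer, Sums of squares of regular functions on real algebraic varieties,
Trans. Amer. Math. Soc. 352 (2000).
\item[{[Sc2]}] C. Scheiderer, Sums of squares on real algebraic curves, Math. Z. 245 (2003).
\item[{[Sc3]}] C. Scheiderer, Non-existence of degree bounds for weighted sums of squares
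representations, J. Complexity 21 (2005).
\item[{[Sc4]}] C. Scheiderer, Sums of squares on real algebraic surfaces, Manuscripta Math. 119
(2006).
\item[{[SW]}] C. Scheiderer, S. Wenzel, Polynomials nonnegative on the cylinder,
arXiv:1607.08705.
\item[{[S1]}] K. Schm\"udgen, The $K$-moment problem for compact semi-algebraic sets, Math.
Ann. 289 (1991).
\item[{[S2]}] K. Schm\"udgen, On the moment problem of closed semi-algebraic sets, J. Reine
Angew. Math. 558 (2003); numbering as in arXiv:math/0203207.
\item[{[U]}] T. Ueda, On the neighborhood of a compact complex curve with topologically trivial
normal bundle, J. Math. Kyoto Univ. 22 (1983).
\end{list}}

\end{document}
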